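\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\HH}{H}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Tight Hilbert polynomials beyond $F$-rational rings]{Tight Hilbert polynomials beyond $F$-rational rings:\\ classification and uniform bounds}
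\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a parameter ideal in an analytically unramified Cohen-Macaulay local ring $R$ of prime characteristic. Goel, Mukundan and Verma proved that $e_1^*(I)=0$ exactly when $R$ is $F$-rational. We treat all values of $e_1^*(I)$. The Sally modules of the filtrations $\{(I^n)^*\}$ are shown to be precisely the kernels of matrices of linear forms. For each value of $e_1^*(I)$, the lengths $\ell((I^n)^*/I^n)$ are given by one of finitely many formulas, independent of the ring, its dimension and its characteristic. In Gorenstein rings the vanishing of $e_2^*(I)$ detects test elements. The tight closure analogue of Itoh's conjecture fails for isolated hypersurface singularities.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be a $d$-dimensional analytically unramified local ring of prime characteristic $p$, and let $I$ be generated by a system of parameters. For large $n$, the tight Hilbert function $\ell(R/(I^n)^*)$ agrees with a polynomial
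\[ P_I^*(n)=e(I)\binom{n+d-1}{d}-e_1^*(I)\binom{n+d-2}{d-1}+\dots+(-1)^de_d^*(I). \]
Goel, Mukundan and Verma introduced this polynomial and proved that a Cohen-Macaulay ring $R$ is $F$-rational if and only if $e_1^*(I)=0$ \cite[Theorem 4.4]{GMV}. Let $r^*(I)$ be the least $r\ge0$ such that $(I^{n+1})^*=I(I^n)^*$ for all $n\ge r$. In these terms, their theorem says that $e_1^*(I)=0$ if and only if $r^*(I)=0$. They suggested that the other coefficients should also reflect properties of $R$. Their models, for integral closure, were Rees's criterion for pseudo-rationality in terms of $\overline e_2$ \cite{Rees} and Itoh's conjecture that $\overline e_3(I)=0$ forces $\overline r(I)\le2$ in Gorenstein rings \cite{Itoh}.

The equality $e_1^*(I)=0$ has since been studied without the Cohen-Macaulay hypothesis by Dubey, Quy and Verma \cite{DQV}, by Ma and Quy \cite{MQ}, and by Huong, Long and Quy \cite{HLQ}. The polynomial $P_I^*$ was computed for ideals generated by parameter test elements in \cite{DQV}. Diagonal hypersurfaces and the ring $G=\bigoplus_{n\ge0}(I^n)^*/(I^{n+1})^*$ were studied in \cite{DMV,DV}.

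Our aim is to keep the hypotheses of \cite{GMV} and to pass from the value $e_1^*(I)=0$ to all values. \emph{From now on, unless stated otherwise, $R$ is Cohen-Macaulay and $d\ge2$.} Excellence is not assumed. Let $k$ be the residue field and $S=k[X_1,\dots,X_d]$. Once generators of $I$ and a coefficient field of $\widehat R$ are chosen, the \emph{tight Sally module}
\[ \Sigma=\bigoplus_{n\ge1}(I^{n+1})^*/I^nI^* \]
is a graded $S$-module. Section 2 explains this and collects the results that we quote.

\begin{Definition}
A graded $S$-module is a \emph{linear kernel} if it is isomorphic to the kernel of a map $S(-1)^w\to S^s$ given by a matrix of linear forms.
\end{Definition}

We classify the tight Sally modules. Part (1) below is proved in section 3 and part (2) in section 5.

\begin{Theorem}\label{A}
{\rm(1)} The module $\Sigma$ is a linear kernel, $e_1^*(I)=\ell(I^*/I)+\rank\Sigma$, and for all $n\ge0$,
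\[ \ell(R/(I^{n+1})^*)=e(I)\binom{n+d}{d}-\ell(I^*/I)\binom{n+d-1}{d-1}-\dim_k\Sigma_n. \]
{\rm(2)} Let $k$ be any perfect field of characteristic $p$. Every linear kernel $Z$ over $S$ is the tight Sally module of a parameter ideal in a $d$-dimensional complete Cohen-Macaulay normal domain with an isolated singularity. For some $a\ge0$, the module $Z\oplus S(-1)^a$ arises in this way from an isolated hypersurface singularity.
\end{Theorem}

Thus, up to multiples of $\binom{n+d-1}{d-1}$ and $\binom{n+d-2}{d-2}$, the functions $\ell((I^{n+1})^*/I^{n+1})$ are exactly the Hilbert functions of the cokernels of linear matrices. We do not determine which values of $e(I)$ and $\ell(I^*/I)$ can accompany a given $\Sigma$.

In section 4, we show that $e_1^*(I)$ alone controls the filtration. The case $c=0$ of part (1) recovers the criterion of Goel, Mukundan and Verma.

\begin{Theorem}\label{B}
Let $c\ge0$ be an integer.\\
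{\rm(1)} If $e_1^*(I)=c$, then $(I^{n+c})^*\subseteq I^n$ for all $n$, and
\[ (1-t)^d\sum_{n\ge0}\ell\big((I^{n+1})^*/I^{n+1}\big)t^n \]
belongs to a finite set of polynomials which depends only on $c$.\\
{\rm(2)} There is an integer $\beta(c)$, depending only on $c$, with the following property. If $e_1^*(I)\le c$ or $e_2^*(I)\le c$, then
\[ r^*(I)\le\beta(c),\qquad \depth G\ge d-\beta(c),\qquad |e_i^*(I)|\le\beta(c)\ \text{ for } 2\le i\le d, \]
and $e_i^*(I)=0$ for $\beta(c)<i\le d$.
\end{Theorem}

The proof uses the solution of Stillman's conjecture by Ananyan and Hochster \cite{AH}, and gives no formula for $\beta(c)$. In the same section we find the counterpart of the $F$-rationality criterion for the second coefficient.

\begin{Theorem}\label{C}
We have $e_2^*(I)\ge0$, with equality if and only if $r^*(I)\le1$. If $R$ is complete and Gorenstein with test ideal $\tau$, then the following are equivalent:\\
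{\rm(1)} $e_2^*(I)=0$.\\
{\rm(2)} $(I^2)^*\subseteq I$.\\
{\rm(3)} Some minimal generator of $I$ lies in $\tau$.
\end{Theorem}

Hence $e_i^*(I)=0$ is equivalent to $r^*(I)\le i-1$ for $i=1,2$. In section 5, we deduce from the classification that this fails for every $i\ge3$. In particular, the tight closure analogue of Itoh's conjecture is false.

\begin{Theorem}\label{D}
For every prime $p$ and all $d,r\ge3$, there is a parameter ideal $I$ in a $d$-dimensional isolated hypersurface singularity of characteristic $p$ such that
\[ e_3^*(I)=\dots=e_d^*(I)=0,\qquad r^*(I)=r,\qquad \depth G=1. \]
\end{Theorem}

In section 6, we test the limits of Theorem \ref{B}. It implies Stillman's conjecture in characteristic $p$, and $r^*(I)$ can be doubly exponential in $e_1^*(I)$. The Cohen-Macaulay hypothesis cannot be weakened to $(S_2)$.

Sally modules were introduced by Vasconcelos \cite{Vas}, and their relations with Hilbert functions, reduction numbers and depth follow his pattern. For the normal filtration, their structure in nearly extremal cases was found in \cite{CPR,Phuong,MORT}. For adic filtrations, the modules which occur are characterized up to free summands in \cite{Ubiq}. Our proof of Theorem \ref{A}(2) adapts an idea of Musta\c{t}\u{a} and Yoshida \cite{MY}, who realized arbitrary ideals of regular local rings as generalized test ideals.

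\section{Preliminaries}

Write $I=(x_1,\dots,x_d)$ and fix a coefficient field $k\subseteq\widehat R$. Let $A=k[[x_1,\dots,x_d]]$, with maximal ideal $\n$. Then $\widehat R$ is $A$-free of rank $e(I)$. We identify $S_j$ with the forms of degree $j$ in the $x_i$, so that $A/\n^n=S_0\oplus\dots\oplus S_{n-1}$. Set
\[ W=\bigoplus_{n\ge1}(I^n)^*/I^n\ \subseteq\ L=\bigoplus_{n\ge1}R/I^n. \]
Let $X_i$ act on $L$, $W$, $\Sigma$ and $G$ as multiplication by $x_i$, raising degrees by one. Then $L\cong\bigoplus_{j\ge1}S(-j)^{e(I)}$ is free. The projections $R/I^{n+1}\to R/I^n$ define an $S$-linear endomorphism $u$ of $L$, of degree $-1$, which preserves $W$.

\begin{Proposition}[{\cite[Theorem 4.1, Proposition 4.2]{GMV}}]\label{gmv}
The filtration $\{(I^n)^*\}$ is $I$-admissible: there is an integer $a$ with $(I^{n+a})^*\subseteq I^n$ for all $n$. Moreover $I^n\cap(I^{n+1})^*=I^nI^*$ for all $n\ge0$.
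\end{Proposition}

It follows that $W$, $\Sigma$ and $G$ are finite $S$-modules, that $u$ is nilpotent on $W$, and that
\begin{equation}\label{image}
\Sigma_n\cong u(W_{n+1})\subseteq W_n .
\end{equation}

For a finite graded $S$-module $M$, put $h_M(t)=(1-t)^d\sum_n(\dim_kM_n)t^n$. Then $h_M(1)=\rank M$, and $e_i^*(I)=h_G^{(i)}(1)/i!$. Let $J\ne0$ be a homogeneous ideal whose elements have a greatest common divisor of degree $c$. Removing this divisor leaves the unit ideal or an ideal of height at least two. Hence
\begin{equation}\label{ideal}
h_J(t)=t^c\big(1-(1-t)^2\pi(t)\big)\quad\text{for some }\pi\in\Z[t]\text{ with }\pi(1)\ge0 .
\end{equation}

\begin{Definition}
Let $F$ denote the Frobenius action on $\HH^d_\m(R)$. The submodule $0^*$ consists of the classes $\eta$ for which some $c\in R^\circ$ kills $F^e(\eta)$ for all large $e$. We put $E=\HH^d_\n(A)$ and $N=N_R=\Hom_A(0^*,E)$.
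\end{Definition}

Suppose that $R$ is complete and Gorenstein. Then $\tau=\Ann_R0^*$ is the test ideal, so $\tau K^*\subseteq K$ for all ideals $K$. If $R$ has an isolated singularity, then $\tau$ contains a power of $\m$. See \cite{HH,ST} for these facts. Matlis duality gives $N\cong R/\tau$.

Let $C$ be a power series ring over a perfect field and let $q>1$ be a power of $p$. Each $g\in C$ is uniquely a sum $\sum_\mu g_\mu^q\,\mu$, where $\mu$ runs over the monomials with all exponents less than $q$. We call the $g_\mu$ the \emph{components} of $g$. Let $\Tr_C(g)$ be the component at the monomial with all exponents $q-1$. Every component of $g$ equals $\Tr_C(\mu g)$ for some monomial $\mu$. The components of an element of $K^{[q]}$ lie in $K$.

\begin{Theorem}[{\cite{Fedder}, \cite[Sections 3 and 5]{ST}}]\label{fedder}
Let $C/(\theta)$ be a domain, where $\theta\neq0$. Its test ideal is the smallest nonzero ideal which is stable under the map $\Phi$ induced by $g\mapsto\Tr_C(\theta^{q-1}g)$.
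\end{Theorem}

\begin{Theorem}[{Ananyan-Hochster, \cite[Theorem D(a)]{AH}}]\label{ah}
Fix an integer $c$. Consider all ideals generated by at most $c$ forms of degree at most $c$, in any number of variables over any algebraically closed field. The lengths, ranks and twists of their minimal free resolutions are bounded in terms of $c$ alone.
\end{Theorem}

\section{The tight Sally module}

In this section, we prove Theorem \ref{A}(1). The first step is to describe all the ideals $(I^n)^*$ by one matrix. We use the relation between parameter ideals and $0^*$, as in \cite{Smith}, and the decomposition of $I^n$ into parameter ideals, as in \cite{MQ}.

\begin{Proposition}\label{matrix}
There is an $A$-linear map $\phi:\widehat R\to A^l$ such that $(I^n)^*=R\cap\phi^{-1}(\n^nA^l)$ for all $n\ge1$. There are isomorphisms $W_n\cong\Hom_A(N,A/\n^n)$, compatible with $u$ and with the action of $S$.
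\end{Proposition}

\begin{proof}
We have $\HH^d_\m(R)=\widehat R\otimes_AE$. Its quotient by $0^*$ is an Artinian $A$-module, so it embeds in some $E^l$. Since $\widehat R$ is free and $\Hom_A(E,E)=A$, the resulting map $\widehat R\otimes_AE\to E^l$ equals $\phi\otimes E$ for some $\phi:\widehat R\to A^l$. Thus $0^*=\ker(\phi\otimes E)$, and $N$ is the cokernel of the transpose of $\phi$.

Let $\alpha$ run over the $d$-tuples of positive integers with sum $n+d-1$, and put $\n_\alpha=(x_1^{\alpha_1},\dots,x_d^{\alpha_d})A$ and $I_\alpha=(x_1^{\alpha_1},\dots,x_d^{\alpha_d})R$. Comparing monomials gives $(\n^n)^{[q]}=\bigcap_\alpha\n_\alpha^{[q]}$ for all $q=p^e$. By flatness, $(I^n)^{[q]}=\bigcap_\alpha I_\alpha^{[q]}$. There are finitely many $\alpha$, so $(I^n)^*=\bigcap_\alpha I_\alpha^*$.

As $R$ is Cohen-Macaulay, an element $r$ lies in $I_\alpha^*$ if and only if $r\otimes[1/x_1^{\alpha_1}\cdots x_d^{\alpha_d}]\in0^*$. This happens if and only if $\phi(r)\in\n_\alpha A^l$. Intersecting over $\alpha$ proves the first assertion. It follows that $W_n=\ker(\phi\otimes A/\n^n)=\Hom_A(N,A/\n^n)$.
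\end{proof}

\begin{Lemma}\label{linearize}
Let $P\to P'$ be a degree-preserving map of finite graded free $S$-modules. If $P$ is generated in positive degrees and $P'$ in nonnegative degrees, then its kernel is a linear kernel.
\end{Lemma}

\begin{proof}
After composing with the injections $X_1^j:S(-j)\to S$, we may assume that $P'=S^s$. For $j\ge1$, embed $S(-j)$ in a sum of copies of $S(-1)$ by $f\mapsto(X^\alpha f)_{|\alpha|=j-1}$. The image is the set of tuples $(g_\alpha)$ satisfying the linear equations
\[ X_ig_\alpha=X_{i'}g_{\alpha'}\quad\text{whenever }X_iX^\alpha=X_{i'}X^{\alpha'}. \]
Indeed, these equations make the fraction $g_\alpha/X^\alpha$ independent of $\alpha$. It then has the coprime denominators $X_1^{j-1}$ and $X_2^{j-1}$, so it lies in $S$.

Apply this to each summand of $P$. We obtain an embedding $P\to S(-1)^w$ whose image is cut out by linear equations. A form of degree $j$ is a combination of the $X^\alpha$, $|\alpha|=j-1$, with linear coefficients. So $P\to S^s$ extends to a linear matrix on $S(-1)^w$. The two sets of linear equations together define the kernel.
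\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(1)]
Let $\varphi:A^b\to A^{l'}$ be the transpose of a minimal presentation of $N$. By Proposition \ref{matrix}, $W_n\cong\ker(\varphi\otimes A/\n^n)$. The entries of $\varphi$ lie in $\n$, so $b=\dim_kW_1=\ell(I^*/I)$. Write $\varphi=\sum_{i\ge1}\varphi_i$, where $\varphi_i$ has entries in $S_i$.

Write an element of $(A/\n^{n+1})^b$ as $f_0+f_1+\cdots$ with $f_j\in S_{n-j}^b$. It lies in $W_{n+1}$ exactly when
\begin{equation}\label{system}
\sum_{j>i}\varphi_{j-i}f_j=0\quad\text{for all }i\ge0 .
\end{equation}
The map $u$ forgets $f_0$, and $f_0$ does not occur in \eqref{system}. By \eqref{image}, therefore,
\begin{equation}\label{split}
W(1)\cong S^b\oplus\Sigma ,
\end{equation}
where $\Sigma$ is identified with the module of solutions $(f_1,f_2,\dots)$ of \eqref{system}. Since $u$ is nilpotent on $W$, there is an $a$, independent of $n$, such that $f_j=0$ for $j>a$ in every solution. Thus $\Sigma$ is the kernel of a map
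\[ \bigoplus_{j=1}^aS(-j)^b\longrightarrow\bigoplus_{i=0}^{a-1}S(-i)^{l'}. \]
By Lemma \ref{linearize}, it is a linear kernel.

The formula for the tight Hilbert function follows from \eqref{split} and the equality $\ell(R/I^{n+1})=e(I)\binom{n+d}{d}$. It can be rewritten as $h_G(t)=e(I)+(t-1)(b+h_\Sigma(t))$. Hence
\begin{equation}\label{coeff}
e_1^*(I)=b+\rank\Sigma,\qquad e_i^*(I)=\frac{h_\Sigma^{(i-1)}(1)}{(i-1)!}\quad\text{for }2\le i\le d.
\end{equation}
\end{proof}

\begin{Proposition}\label{dictionary}
{\rm(1)} $\Sigma=0$ if and only if $r^*(I)\le1$. Otherwise $r^*(I)-1$ is the largest degree of a minimal generator of $\Sigma$.\\
{\rm(2)} If $\Sigma$ is free, then $\depth G\ge d-1$. Otherwise $\depth G=\depth\Sigma-1$.
\end{Proposition}

\begin{proof}
(1) For $n\ge1$ we have $\Sigma_n/S_1\Sigma_{n-1}=(I^{n+1})^*/I(I^n)^*$.

(2) Put $M=L/W$ and write $\HH^i$ for local cohomology with support in $S_+$. There is an exact sequence $0\to G\to M(1)\xrightarrow{u}M\to0$. Let $j$ be the least integer with $\HH^j(M)\ne0$. Each element of $M$, and hence each element of $\HH^j(M)$, is killed by a power of $u$. So $u$ is not injective on $\HH^j(M)$, and the long exact sequence gives $\depth G=j$. Since $L$ is free, \eqref{split} gives $\HH^i(M)\cong\HH^{i+1}(\Sigma)(-1)$ for $i\le d-2$. Both assertions follow.
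\end{proof}

The next lemma will be used to compute $\Sigma$ in section 5.

\begin{Lemma}\label{square}
Suppose that $\n^2N=0$. For $n\ge1$, the space $\Sigma_n$ consists of the $k$-linear maps $\sigma:N\to S_{n-1}$ such that
\begin{equation}\label{relation}
\sum_iX_i\sigma(\eta_i)=0\quad\text{whenever }\eta_1,\dots,\eta_d\in N\text{ and }\sum_ix_i\eta_i=0 .
\end{equation}
The ring $S$ acts on these maps by multiplication.
\end{Lemma}

\begin{proof}
An $A$-linear map $N\to A/\n^{n+1}$ has image in $S_{n-1}\oplus S_n$. So it is a pair $(\sigma,\sigma')$ of $k$-linear maps with $\sigma(\n N)=0$ and $\sigma'(x_i\eta)=X_i\sigma(\eta)$ for all $i$ and $\eta$. The map $u$ sends this pair to $\sigma$. For a given $\sigma$, a suitable $\sigma'$ exists exactly when \eqref{relation} holds. Condition \eqref{relation} also forces $\sigma(\n N)=0$, because $x_1\n N=0$. Now apply \eqref{image} and Proposition \ref{matrix}.
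\end{proof}

\section{The first two tight Hilbert coefficients}

In this section, we prove Theorems \ref{B} and \ref{C}. The matrix constructed in section 3 may be very large. A general projection, of the kind used for Bourbaki sequences, gives a description of $\Sigma$ whose size depends only on $e_2^*(I)$.

\begin{Proposition}\label{syzygy}
Put $\rho=e_1^*(I)-\ell(I^*/I)$ and $\varepsilon=e_2^*(I)-\rho$. Then $\rho,\varepsilon\ge0$. After extending scalars to the algebraic closure of $k$, there is an exact sequence
\[ 0\longrightarrow\Sigma\longrightarrow S(-1)^{\rho+1}\longrightarrow J(\varepsilon-1)\longrightarrow0, \]
where $J$ is an ideal generated by $\rho+1$ forms of degree $\varepsilon$ with no common factor.
\end{Proposition}

\begin{proof}
By \eqref{coeff}, $\rho=\rank\Sigma$. If $\rho=0$, then $\Sigma=0$ and we take $J=S$. Let $\rho>0$, and extend scalars so that $k$ is algebraically closed. By Theorem \ref{A}(1), $Z=\Sigma(1)$ is a submodule of some $S^w$ with torsion-free quotient. This quotient is locally free on an open set $U\subseteq\mathbb P^{d-1}$ whose complement has codimension at least two. Over $U$, the module $Z$ defines a subbundle of the trivial bundle.

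Fix a closed point of $U$. The linear maps $k^w\to k^{\rho+1}$ which are not injective on the fibre of $Z$ form a closed set of codimension two. Counting dimensions in the incidence variety, we see that a general linear map is injective on all fibres outside a subset of codimension at least two in $U$. The induced map $Z\to S^{\rho+1}$ is therefore injective, and its cokernel $Q$ is free at all homogeneous primes of height at most one.

At a prime of height at least two, the second syzygy $Z$ has depth at least two, so $Q$ has positive depth. Hence $Q$ is torsion-free of rank one. As $S$ is factorial, $Q\cong J(\delta)$, where $J$ is generated by $\rho+1$ forms of some degree $\delta\ge0$ with no common factor. Then $h_\Sigma=(\rho+1)t-t^{1-\delta}h_J$. By \eqref{ideal} and \eqref{coeff}, $e_2^*(I)=h_\Sigma'(1)=\rho+\delta$. So $\delta=\varepsilon$.
\end{proof}

The inequality $\varepsilon\ge0$ is the tight closure version of an inequality of Itoh \cite{Itoh}.

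\begin{Lemma}\label{upper}
We have $e_2^*(I)\le\binom{e_1^*(I)}{2}$.
\end{Lemma}

\begin{proof}
By Proposition \ref{matrix}, $\phi$ induces an embedding of graded $S$-modules $G\to S^l$. Filtering by the coordinates, we get $h_G=\sum_jh_{J_j}$ for some nonzero homogeneous ideals $J_j$. Let $c_j$ be the degree of the greatest common divisor of $J_j$. By \eqref{ideal}, $e_1^*(I)=\sum_jc_j$ and $e_2^*(I)\le\sum_j\binom{c_j}{2}\le\binom{e_1^*(I)}{2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that $e_1^*(I)\le c$ or $e_2^*(I)\le c$. By Lemma \ref{upper}, the number $\rho+\varepsilon=e_2^*(I)$ is bounded in terms of $c$. By Proposition \ref{syzygy}, after extending scalars, $\Sigma$ is the direct sum of the first syzygy module of $J(\varepsilon-1)$ and at most $\rho$ copies of $S(-1)$. Theorem \ref{ah} shows that the graded Betti table of $\Sigma$ lies in a finite set depending only on $c$.

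This table determines $h_\Sigma$, the degrees of the generators of $\Sigma$, and $\pd\Sigma$. Part (2) follows from \eqref{coeff}, Proposition \ref{dictionary} and the Auslander-Buchsbaum formula.

Now let $e_1^*(I)=c$. By \eqref{split} and \eqref{coeff}, the series in part (1) equals $c-h_\Sigma(1)+h_\Sigma(t)$, so it lies in a finite set. Finally, $u$ is a nilpotent endomorphism of the torsion-free module $W$, which has rank $c$. Hence $u^cW=0$, that is, $(I^{n+c})^*\subseteq I^n$ for all $n$.
\end{proof}

When all the generators of $I$ are test elements, the equality $(I^{n+1})^*=I^nI^*$ is a result of Aberbach; see \cite[Section 4]{DQV}. Theorem \ref{C} says that in a Gorenstein ring one such generator is both necessary and sufficient.

\begin{proof}[Proof of Theorem \ref{C}]
Proposition \ref{syzygy} gives $e_2^*(I)\ge\rank\Sigma\ge0$. As $\Sigma$ is torsion-free, this and \eqref{coeff} show that $e_2^*(I)=0$ if and only if $\Sigma=0$, that is, $r^*(I)\le1$. In particular (1) implies (2).

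$(3)\Rightarrow(1)$. We may assume that $x_1\in\tau$. Then $(I^{n+1})^*\subseteq I^{n+1}:x_1=I^n$ for all $n$. By \eqref{image}, $\Sigma=0$.

$(2)\Rightarrow(3)$. Suppose that $I\cap\tau\subseteq\m I$. The quotient $N'=R/(\tau+\m I)$ of $N\cong R/\tau$ is then nonzero, and $x_1,\dots,x_d$ are $k$-linearly independent in $\m N'$. Let $V$ be a complement of their span in $\m N'$. Since $\n\m N'=0$, we have $N'=A\cdot1\oplus V$ as $A$-modules, and $A\cdot1\cong A/\n^2$. So there is a surjection $N\to A/\n^2$. By Proposition \ref{matrix}, it is an element of $W_2$ which is not killed by $u$. Thus $(I^2)^*\not\subseteq I$.
\end{proof}

The following is a tight closure counterpart of Rees's theorem on the vanishing of $\overline e_2$ for all ideals.

\begin{Corollary}
Let $R$ be complete and Gorenstein. Then $e_2^*(I)=0$ for all parameter ideals $I$ if and only if every ideal of $R/\tau$ is generated by $d-1$ elements.
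\end{Corollary}

\begin{proof}
Condition (3) of Theorem \ref{C} says that $I(R/\tau)$ is generated by $d-1$ elements. This proves one implication.

Conversely, suppose that some ideal of $R/\tau$ needs at least $d$ generators. Any $d$ elements $y_1,\dots,y_d$ of a minimal generating set minimally generate a proper ideal. By the Artin-Rees lemma, this remains true modulo $\m^n$ for large $n$. By prime avoidance, $R$ has a system of parameters mapping to $y_1,\dots,y_d$ in $R/(\tau+\m^n)$. The ideal it generates violates (3).
\end{proof}

\section{The tight Hilbert polynomial in hypersurface rings}

In this section, we prove Theorems \ref{A}(2) and \ref{D}. Let $k$ be a perfect field of characteristic $p$. Let $P=k[y_1,\dots,y_d]$ and $B=k[[y_1,\dots,y_d]]$, and let $\fb$ be the maximal ideal of $B$. We first construct hypersurfaces in which part of the test ideal is prescribed. As in \cite{MY}, the generators of an ideal are stored as the components of one polynomial.

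\begin{Lemma}\label{prescribe}
Let $\fa$ be a $\fb$-primary ideal of $B$ generated by forms, and let $m\ge1$ be prime to $p$. There are a power $q\ge4$ of $p$ and a polynomial $f\in\fa$, with all terms of degree divisible by $m$, such that
\[ T=B[[z]]/(z^{q-1}-f) \]
is a normal domain with an isolated singularity whose test ideal satisfies $\tau:z^{q-3}=\fa T+zT$.
\end{Lemma}

\begin{proof}
Let $a_1,\dots,a_v$ be forms generating $\fa$. We make three choices, in this order.
\begin{enumerate}
\item A multiple $c$ of $m$ such that $c>\deg a_j$ for all $j$ and $\fb^c\subseteq\fb\fa$.
\item Integers $\lambda_1,\dots,\lambda_v\ge0$ such that $\lambda_{j+1}>\lambda_j+c+1$ and $m$ divides $\lambda_j+\deg a_j$.
\item A power $q$ of $p$ such that $q\equiv1\pmod m$ and $q>\lambda_v+c+m+3$.
\end{enumerate}
Put $D=cq+m$ and
\[ f=\sum_{j=1}^va_j^q\,y_1^{\lambda_j}+\sum_{i=1}^dy_i^D. \]
Then $f\in\fa^{[q]}$, and all terms of $f$ have degree divisible by $m$. The first sum has degree less than $D$, and $p\nmid D$. So the partial derivatives of $f$ have top-degree forms $Dy_i^{D-1}$, and they generate an ideal of finite colength in $P$. As $p\nmid q-1$, the ring $T$ has an isolated singularity. Since $d\ge2$, it is a normal domain.

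We have $T=\bigoplus_{j=0}^{q-2}Bz^j$ and
\[ (z^{q-1}-f)^{q-1}=\sum_{i=0}^{q-1}z^{(q-1)i}f^{q-1-i}. \]
For $0\le j\le q-2$, the exponent $(q-1)i+j$ is congruent to $-1$ modulo $q$ only when $i=j+1$, and then it equals $qj+q-1$. So the map $\Phi$ of Theorem \ref{fedder} is given by
\begin{equation}\label{cartier}
\Phi(gz^j)=\Tr_B(f^{q-2-j}g)\,z^j\qquad(g\in B,\ 0\le j\le q-2).
\end{equation}
Since $f\in\fa^{[q]}$, the ideal $\bigoplus_{j\le q-3}\fa z^j\oplus Bz^{q-2}$ is $\Phi$-stable. Hence it contains $\tau$, and the ideal $\fa'=\{g\in B: gz^{q-3}\in\tau\}$ is contained in $\fa$. It remains to show that $z^{q-2}\in\tau$ and $\fa\subseteq\fa'$. Note that $\tau$ contains nonzero elements of $P$, for instance a power of $y_1$.

Take a nonzero $g\in P$ of least degree with $gz^{q-2}\in\tau$. By \eqref{cartier}, the components of $g$ have the same property. Their degrees are at most $(\deg g)/q$, and one of them is nonzero. So $g$ is constant and $z^{q-2}\in\tau$.

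Next take a nonzero $g\in P\cap\fa'$ of least degree. By \eqref{cartier}, the components of $fg$ lie in $P\cap\fa'$. Therefore $\deg g\le(D+\deg g)/q$, which gives
\[ \deg g\le D/(q-1)\le c+1. \]
So the polynomials $y_1^{\lambda_j}g$ involve pairwise disjoint sets of monomials, all with exponents less than $q$. Let $\gamma\mu$ be a nonzero term of $g$, with $\gamma\in k$. The component of $fg$ at $y_1^{\lambda_j}\mu$ is congruent to $\gamma^{1/q}a_j$ modulo $\fb\fa$, because $\sum_iy_i^D\in(\fb\fa)^{[q]}$. Thus $\fa=\fa'+\fb\fa$. By Nakayama's lemma, $\fa=\fa'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(2)]
Let $Z$ be the kernel of a matrix $\psi=(\psi_{ij})$ of linear forms.

\emph{Step 1: the ideal $\fa$.} The kernel does not change if we add a row and a column which meet in the entry $X_1$ and are zero elsewhere. We may therefore assume that the columns of $\psi$ are indexed by a basis $\{w_j\}$ of $P_\delta$, where $\delta\ge0$ and $m=\delta+d$ is prime to $p$. Let $\Lambda\subseteq S_1\otimes_kP_\delta$ be the span of the elements $\sum_j\psi_{ij}\otimes w_j$. Let $\fa$ be generated by $\fb^{\delta+1}(y_1^m,\dots,y_d^m)$ and the forms
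\[ \sum_j\psi_{ij}(y_1^m,\dots,y_d^m)\,w_j, \]
one for each row of $\psi$. Let a bar denote the image in $B/\fb^{\delta+1}=P_0\oplus\dots\oplus P_\delta$. The relations on $y_1^m,\dots,y_d^m$ are generated by the Koszul relations, and $m>\delta$. Hence, for $g_1,\dots,g_d\in B$,
\begin{equation}\label{encode}
\sum_iy_i^mg_i\in\fa\iff\sum_iX_i\otimes\overline{g_i}\in\Lambda .
\end{equation}

\emph{Step 2: the rings and the parameters.} Let $q$, $T$ and $\tau$ be given by Lemma \ref{prescribe}. Grade $T$ by $\Z/m\Z$, with $\deg y_i=1$ and $\deg z=0$, and let $R=T_0$. Then $R$ is a complete local domain, $T$ is a finite $R$-module, and $R$ is a direct summand of $T$. So $R$ is Cohen-Macaulay of dimension $d$. The elements $y_i^m$ form a system of parameters, and the regular ring $T[1/y_i^m]$ is free over $R[1/y_i^m]$. So $R$ has an isolated singularity and is normal.

The ideal $\tau\cap R$ is primary to the maximal ideal of $R$. By prime avoidance, $R$ has a system of parameters with
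\[ x_i\equiv y_i^mz^{q-3}\pmod{\tau\cap R}\qquad(1\le i\le d). \]
It is also a system of parameters of $T$. We use $A=k[[x_1,\dots,x_d]]$ for both rings.

\emph{Step 3: the tight Sally module in $T$.} We have $N_T\cong T/\tau$. As $z^{q-2}\in\tau$ and $2(q-3)\ge q-2$, we get $\n^2N_T=0$. Since $\tau\subseteq\fa T+zT$ and $f\in\fa$, there are surjections
\[ T/\tau\longrightarrow B/\fa\longrightarrow P_0\oplus\dots\oplus P_\delta . \]
Denote the composite by a bar as well. The equality $\tau:z^{q-3}=\fa T+zT$ and \eqref{encode} show that, for $\eta_i\in T/\tau$,
\begin{equation}\label{final}
\sum_ix_i\eta_i=0\iff\sum_iX_i\otimes\overline{\eta_i}\in\Lambda .
\end{equation}
Apply Lemma \ref{square}. If $\overline\eta=0$, then $x_1\eta=0$. So a map $\sigma$ satisfying \eqref{relation} factors through $P_0\oplus\dots\oplus P_\delta$. By \eqref{final}, the only further conditions are $\sum_j\psi_{ij}\sigma(w_j)=0$ for all $i$. Hence the tight Sally module of $(x_1,\dots,x_d)T$ is $Z\oplus S(-1)^a$, where $a=\sum_{j<\delta}\dim_kP_j$.

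\emph{Step 4: the tight Sally module in $R$.} The module $\HH^d_\m(R)$ is the degree zero part of $\HH^d_\m(T)$. Every nonzero element of $T$ has a nonzero multiple in $R$, and Frobenius permutes the degrees in $\Z/m\Z$. So the module $0^*$ of $T$ is graded, and its degree zero part is the module $0^*$ of $R$. Thus $N_R$ is the degree zero part of $N_T$.

The socle of $\HH^d_\m(T)$ is spanned by $[z^{q-2}/y_1\cdots y_d]$, which has degree $-d$. So $N_T$ is generated in degree $d$, and
\[ N_R\cong(T/\tau)_{-d}=(T/\tau)_\delta . \]
Since $\delta<m$, the image of this module under the bar map is exactly $P_\delta$. The computation of Step 3 now shows that the tight Sally module of $(x_1,\dots,x_d)R$ is $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $k=\mathbb F_p$ and $s=r-2$. Let $Z$ be the kernel of the $s\times(s+d-1)$ matrix
\[ \psi=\begin{pmatrix}X_1&\cdots&X_d&&\\ &\ddots&&\ddots&\\ &&X_1&\cdots&X_d\end{pmatrix}. \]
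This matrix has rank $s$ at every nonzero point of $\overline k^{\,d}$. So its cokernel $M$ is nonzero of finite length, and its maximal minors generate an ideal of grade $d$. The Buchsbaum-Rim complex is then a resolution of $M$ \cite[Theorem A2.10]{Eis}. It shows that the nonzero module $Z$ is generated in degree $s+1$. As a second syzygy of $M$, it has depth $2<d$.

By Theorem \ref{A}(2), there is a parameter ideal $I$ in an isolated hypersurface singularity with $\Sigma\cong Z\oplus S(-1)^a$. Proposition \ref{dictionary} gives $r^*(I)=s+2=r$ and $\depth G=1$. Finally,
\[ h_\Sigma(t)=(a+s+d-1)t-s+h_M(t), \]
and $h_M$ is divisible by $(1-t)^d$. By \eqref{coeff}, $e_i^*(I)=0$ for $3\le i\le d$.
\end{proof}

\begin{Example}
Let $d\ge4$ and $\psi=(X_1\ X_2\ X_3)$. The hypersurface of Theorem \ref{A}(2) has $h_\Sigma=(a+3)t-1+(1-t)^3$. So $e_3^*(I)=0$ and $e_4^*(I)=-1$. Tight Hilbert coefficients can thus be negative in normal Gorenstein domains.
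\end{Example}

\section{The tight Hilbert polynomial in rings with $F$-regular components}

In this section, we give two examples concerning Theorem \ref{B}. Both use the fact that tight closure can be tested modulo the minimal primes \cite[Proposition 6.25]{HH}. The first shows that Stillman's conjecture cannot be avoided in the proof.

\begin{Example}
Let $g_1,\dots,g_b\in S$ be nonzero forms of degrees $\delta_i\le\delta$, where $b\ge2$. Let $K=(g_1,\dots,g_b)$, and let $Z\subseteq\bigoplus_iS(-\delta_i)$ be the module of relations on the $g_i$. Over $A=k[[x_1,\dots,x_d]]$, define $\theta:A^b\to A^b$ by
\[ \theta(f_1,\dots,f_b)=\Big(\sum_ig_if_i,\ x_1^{\delta_2+1}f_2,\ \dots,\ x_1^{\delta_b+1}f_b\Big). \]
This map is injective. Its cokernel is killed by $g=g_1x_1^{\delta+1}$, a form of degree $a\le2\delta+1$. Hence
\[ R=A\cdot(1,\dots,1)\oplus\big(0\times g\,\theta(A^b)\big) \]
is a subring of $A^{b+1}$. It is complete, local, reduced and free over $A$. Its minimal primes are the kernels of the projections onto $A$. So for $I=\n R$ we have $(I^n)^*=R\cap\n^nA^{b+1}$, and $G$ is the module of initial forms of $R$ in $S^{b+1}$.

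For $0\ne f\in A^b$, let $\overline f$ be its initial form in $\bigoplus_iS(-\delta_i)$. If $\overline f\notin Z$, the initial form of $\theta(f)$ is $(\sum_ig_i\overline f_i,0,\dots,0)$. If $\overline f\in Z$, it is $(\kappa,X_1^{\delta_2+1}\overline f_2,\dots,X_1^{\delta_b+1}\overline f_b)$ for some $\kappa\in K$. Therefore
\[ G\cong S\oplus K(-a)\oplus Z(-a-1). \]
Since $h_K+h_Z=\sum_it^{\delta_i}$, we get
\[ e_1^*(I)=ab+b-1+\sum_i\delta_i<b(3\delta+2). \]
Now $\pd K\le d-\depth G$. So Theorem \ref{B} gives $\pd K\le\beta(b(3\delta+2))$, which is Stillman's conjecture in characteristic $p$.

Moreover $r^*(I)$ is at least the largest degree of a minimal generator of $Z$. For each $s\ge1$, Koh \cite{Koh} found fewer than $22s$ forms of degree at most two with a minimal first syzygy of degree at least $2^{2^{s-1}}$. These give $e_1^*(I)<176s$ and $r^*(I)\ge2^{2^{s-1}}$.
\end{Example}

The second example shows that Theorem \ref{B} fails for rings which are only $(S_2)$.

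\begin{Example}
Fix $j\ge2$, and let $T$ be the completion of the semigroup ring
\[ k[sw,\ tw,\ s^jv,\ s^{j-1}tv,\ \dots,\ t^jv]\subseteq k[s,t,v,w]. \]
The semigroup is normal, so $T$ is $F$-regular and Cohen-Macaulay of dimension three. Let $D$ be the quotient of $T$ by the monomials of $v$-degree at least two. Then $D=k[[sw,tw]]\oplus U$, where $U^2=0$ and $U\cong(sw,tw)^j$ as a module. Thus $D$ is unmixed of dimension two. Let $R=T\times_DT$. The exact sequence $0\to R\to T\times T\to D\to0$ shows that this complete reduced local ring is $(S_2)$.

The elements $x_1=sw$, $x_2=tw+s^jv$ and $x_3=t^jv$ form a system of parameters of $T$. Let $I$ be generated by their diagonal images in $R$. Then $(I^n)^*=R\cap I^n(T\times T)$, and so
\[ \ell(R/(I^n)^*)=e(I)\binom{n+2}{3}-\ell(D/I^nD). \]
Put $A'=k[[x_1,x_2]]\subseteq D$, with maximal ideal $\n'$. Then $D=A'\oplus U$ and
\[ I^nD=\n'^{\,n}\oplus(\n'^{\,n}U+\n'^{\,n-1}x_3). \]
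Counting monomials gives $\ell(D/I^nD)=2\binom{n+1}{2}+(j-1)n$. Hence $e_1^*(I)=2$, while $e_2^*(I)=1-j$ is unbounded.
\end{Example}

\end{document}
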